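\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainA}{Theorem \ref{main}}
\newtheorem*{mainB}{Theorem \ref{three}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
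\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\spec}{\mathrm{Spec}\,}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}
\title{Characteristic Classes of Planar Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A finite flat cover is planar if its fibers embed in a smooth surface. We determine the rational cohomology ring and Chow ring of the stack of planar covers of any degree, in terms of polynomial functions on Young diagrams. We also find the cohomology ring of the corresponding stack of Higgs bundles. Finally, we prove that a stable characteristic class of planar covers extends to embedding dimension three only if it is a polynomial in Chern classes.
\end{abstract}

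\section{Introduction}

Let $S$ be a complex scheme. By a \emph{cover} of degree $n$ we mean a finite locally free morphism $\pi: Z \to S$ of rank $n$.

\begin{definition}
A cover has \emph{embedding dimension at most $d$} if all tangent spaces of its geometric fibers have dimension at most $d$. It is \emph{spectral} if this holds for $d=1$, and \emph{planar} if it holds for $d=2$.
\end{definition}

Spectral covers are equivalent to the cameral covers of Donagi and Gaitsgory for $GL_n$ \cite{donagi, DG}. They record the eigenvalues of one matrix, and planar covers do the same for two commuting matrices. The spectral surfaces that Chen and Ng\^o attach to Higgs bundles on a surface are planar \cite{CN}. So is the universal family over the Hilbert scheme of points of any smooth surface, and so is every triple cover. A general projection of a smooth projective $k$-fold onto $\PP^k$ is spectral for $k \leq 3$ and planar for $k \leq 8$ \cite{mather}. Let $\calM_n \subset \calP_n$ be the stacks of spectral and planar covers of degree $n$.

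Characteristic classes of covers are known at the two extremes. If no condition is put on the fibers, the only classes are polynomials in the Chern classes of $\pi_*\calO_Z$ \cite{HJNTY}. Spectral covers have many more, which Dewey computed using the fact that $\calM_n$ has finitely many points \cite{dewey}. We compute the classes of planar covers, whose fibers have continuous moduli, and we show that none of the additional stable classes survives to embedding dimension three.

The description uses Young diagrams. A diagram $\lambda \subset \N^2$ gives an algebra $A_\lambda$ with basis $u^av^b$, $(a,b) \in \lambda$. The torus $T = \G_m^2$ acts on it by scaling $u$ and $v$, with weights $x, y \in H^2(BT)$. Thus a class $\xi \in H^*(\calP_n)$ can be evaluated on $A_{\lambda_1} \times \dots \times A_{\lambda_k}$, with its action of $T^k$, whenever $\sum |\lambda_i| = n$. We call the resulting polynomials
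\[ \xi(\lambda_1, \ldots, \lambda_k) \in \Q[x_1,y_1,\ldots,x_k,y_k] \]
the \emph{values} of $\xi$. Put
\[ p_j(\lambda) = xy \sum_{(a,b) \in \lambda} (ax+by)^j \qquad (j \geq 0). \]
Let $\LL$ be the space of functions $f = G(p_0,p_1,\ldots)/xy$, where $G$ is a polynomial over $\Q[x+y,xy]$ without constant term, such that $f(\lambda)$ does not involve $y$ when $\lambda$ is a single row. It is graded by degree in $x$ and $y$.

\begin{mainA}
A class in $H^*(\calP_n,\Q)$ is determined by its values. For each $f \in \LL$ there is a class $\kappa_f$ whose values are $\sum_i f(\lambda_i)(x_i,y_i)$. The resulting ring map
\[ \sym\, \LL_{>0} \to H^*(\calP_n,\Q) \]
is surjective, and it is bijective in cohomological degree $2d$ if and only if $2d \leq n$.
\end{mainA}

So for every $n$ the cohomology ring is an explicit ring of tuples of polynomials. It is also the rational Chow ring, and its Betti numbers are given by a product formula (Corollary \ref{betti}). Call a class, defined for covers of all degrees, \emph{stable} if it is unchanged when $Z$ is replaced by $Z \sqcup S$.

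\begin{mainB}
A stable class of planar covers extends to a stable class of covers of embedding dimension at most $3$ if and only if it is a polynomial in the Chern classes of $\pi_*\calO_Z$.
\end{mainB}

These results concern rational coefficients and the group $GL_n$. We do not have an analogue for other reductive groups. In embedding dimension three we decide which classes extend, but we do not compute the whole ring.

Several of the ingredients are borrowed. The $p_j$ generate the algebra of polynomial functions on Young diagrams of Kerov and Olshanski, in its anisotropic form \cite{KO, kerov}, and congruences similar to Lemma \ref{difference} occur in work of Do\l\k{e}ga and F\'eray on Jack polynomials \cite{DF}. Determining a class by its values on symmetric examples is Rim\'anyi's method \cite{rimanyi}. The use of disjoint union to organize multisingularities is due to Kazarian \cite{kazarian}. For Hilbert schemes of a fixed surface, a stable cohomology ring was found by Li, Qin and Wang \cite{LQW}. Our local input is the cell decomposition of Ellingsrud and Str{\o}mme \cite{ES}, and Lemma \ref{congruence} uses Dewey's stratification of the stack of pointed Higgs bundles.

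Section 2 contains the combinatorics of $\LL$. Section 3 treats covers with a single point in each fiber. Section 4 stratifies $\calP_n$ by the number of points and finds its additive structure, and section 5 finds the ring structure. Section 6 applies this to singularity loci and to deformations. Section 7 deals with Higgs bundles, and section 8 with embedding dimension three.

\textbf{Conventions:} The ground field is $\C$. Homology, cohomology and Chow groups have rational coefficients, and for quotient stacks they are the equivariant groups of \cite{EG}. Locally closed substacks carry the reduced structure, and $H^*_{\mathcal{Z}}(\mathcal{X})$ is cohomology with supports. A polynomial of degree $d$ has cohomological degree $2d$, and contributes $q^d$ to a Hilbert series. The number of parts of a partition $\mu$ is $\ell(\mu)$.

\section{Young diagrams}

In this section we define $\LL$ and a larger space $\wt{\LL}$, count the latter, and prove a congruence for its elements.

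\begin{definition}
A \emph{diagram} is a finite subset $\lambda \subset \N^2$ that is closed under decreasing either coordinate. Its \emph{columns} are the nonempty fibers of $(a,b) \mapsto a$, and $w(\lambda)$ is their number.   It is a \emph{row} if it lies in $\N \times \{0\}$. The transpose of $\lambda$ is $\lambda'$.

A \emph{diagram function} of degree $d$ assigns to each diagram a form $f(\lambda) \in \Q[x,y]$ of degree $d$, with $f(\emptyset)=0$. We also allow finite sums of such functions. We say that $f$ satisfies the \emph{row condition} if $f(\lambda) \in \Q[x]$ for every row $\lambda$.
\end{definition}

\begin{definition}
Let $R = \Q[x+y,xy]$. Let $\wt{\LL}$ be the $R$-module of diagram functions spanned by the $p_{j_1}\cdots p_{j_l}/xy$ with $l \geq 1$. Let $\LL \subset \wt{\LL}$ be the subspace cut out by the row condition.
\end{definition}

\begin{example}\label{exTriple}
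The functions $p_j/xy$ lie in $\LL$. So does
\[ f_{\mathrm{tr}} = \frac{3}{2xy}\left(2p_2 - 2(x+y)p_1 + p_0^2 - xy\,p_0\right), \]
whose value on a row of length $m$ is $m(m-1)(m-2)x^2$. Its value on the hook $\{(0,0),(1,0),(0,1)\}$ is $3xy$.
\end{example}

On diagrams with $w$ columns, of lengths $h_1 \geq \dots \geq h_w$, we have $p_j = \sum_i p_{j,i}(h_i)$. Here $p_{j,i}(h)$ is a polynomial in $h$ with leading term $xy^{j+1}h^{j+1}/(j+1)$.

\begin{lemma}\label{independent}
\begin{enumerate}
\item If $I$ is a set of $K$ column indices, then $\det\left(p'_{j,i}(h_i)\right)_{0 \leq j < K,\, i \in I}$ is a nonzero polynomial.
\item The $p_j$ are algebraically independent over $\Q(x,y)$.
\item The Hilbert series of $\wt{\LL}$ is $\sum_{m \geq 1} \wt{\nu}_m(q)$, where
\[ \wt{\nu}_m(q) = \frac{1}{(1-q)(1-q^2)} \sum_{\mu \vdash m} q^{m + \ell(\mu) - 2}. \]
\end{enumerate}
\end{lemma}
\begin{proof}
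The part of the determinant of highest degree in the $h_i$ is a nonzero multiple of the Vandermonde determinant, which gives (1). Decreasing sequences of positive integers are Zariski dense, so (2) follows by the Jacobian criterion. Hence the functions $\prod_i p_{\mu_i-1}/xy$, for nonempty partitions $\mu$, are an $R$-basis of $\wt{\LL}$. Their degrees are $|\mu|+\ell(\mu)-2$.
\end{proof}

\begin{notation}
For a set $I$ of columns of $\lambda$, let $\lambda_I$ be the diagram formed from those columns. Put
\[ \Delta f(\lambda) = \sum_I (-1)^{w(\lambda) - \#I} f(\lambda_I). \]
\end{notation}

\begin{lemma}\label{difference}
If $f \in \wt{\LL}$ and $\lambda \neq \emptyset$, then $x^{w(\lambda)-1}$ divides $\Delta f(\lambda)$.
\end{lemma}
\begin{proof}
Let $\epsilon_i$ be $1$ if the $i$th column is in $I$, and $0$ otherwise. Then
\[ p_j(\lambda_I) = y \sum_{i=1}^{w} x\epsilon_i \sum_{b=0}^{h_i-1} \Big( \sum_{k<i} x\epsilon_k + by \Big)^j. \]
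Therefore $x f(\lambda_I)$ is a polynomial in $x$, $y$ and $x\epsilon_1, \ldots, x\epsilon_w$. The alternating sum over $I$ kills any monomial that omits one of the $\epsilon_i$. The remaining monomials are divisible by $x^w$.
\end{proof}

\section{Planar covers of $\spec \C$}

A planar cover of $\spec \C$ is a disjoint union of local ones. In this section we compute the cohomology of $\calP_m$ with supports in the local covers (Proposition \ref{local}), by comparison with the Hilbert scheme.

The stack $\calP_m$ is the quotient by $GL_m$ of an open subscheme of the scheme of algebra structures on $\C^m$. Let $X_m$ be the Hilbert scheme of length $m$ subschemes of $\A^2 = \spec \C[u,v]$ with center of mass $0$. It is smooth and connected of dimension $2m-2$ \cite{fogarty}. Let $Y_m \subset X_m$ be the projective subvariety of subschemes supported at the origin.

\begin{lemma}
The universal family defines a smooth surjection $[X_m/GL_2] \to \calP_m$. In particular $\calP_m$ is smooth and connected.
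\end{lemma}
\begin{proof}
Let $Z \to S$ be a planar cover. Then $X_m \times_{\calP_m} S$ parametrizes pairs of trace-zero elements that generate $\calO_Z$, so it is open in a vector bundle over $S$. Its fibers are nonempty, because the components of a fiber of $Z$ can be embedded at distinct points of $\A^2$ and then translated. The universal family is $GL_2$-equivariant.
\end{proof}

\begin{notation}
Let $\calL_m \subset \calP_m$ be the substack of covers whose geometric fibers have one point. Its preimage in $X_m$ is $Y_m$, so it is closed. Put
\[ N_m = H^*_{\calL_m}(\calP_m), \qquad \wt{N}_m = H^*_{[Y_m/GL_2]}([X_m/GL_2]). \]
For $m \geq 2$, write $\calL_m = \calL^1_m \sqcup \calL^2_m$ and $Y_m = Y^1_m \sqcup Y^2_m$ according to the dimension of the tangent space. The second piece is closed.
\end{notation}

We need the following facts from \cite{ES}; see also \cite[Chapter 5]{nakajima}.
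\begin{itemize}
\item The $T$-fixed points of $X_m$ are the $\spec A_\lambda$ with $|\lambda| = m$. A box of $\lambda$ with $l$ boxes after it in its row and $a$ boxes after it in its column contributes the tangent weights
\[ -(l+1)x + ay, \qquad lx - (a+1)y. \]
One copy of $-x$ and one of $-y$ must be deleted, because we fixed the center of mass. Let $e(\lambda)$ be the product of the remaining weights.
\item Give $u$ and $v$ the weights $M$ and $M+1$, with $M$ large. Sorting ideals by their lowest-weight terms gives a paving of $Y_m$ by $T$-stable affine spaces. Their dimensions are the numbers $m - \ell(\mu)$, $\mu \vdash m$.
\end{itemize}
An ideal lies in $(u,v)^2$ if and only if its lowest-weight terms do. So $Y^2_m$ is a union of cells.

\begin{lemma}\label{support}
The Hilbert series of $\wt{N}_m$ is $\wt{\nu}_m(q)$, and the maps
\[ \wt{N}_m \to H^*_{GL_2}(X_m) \to \prod_{|\lambda|=m} \Q[x,y] \]
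are injective. If $\xi \in H^*_{GL_2}(X_m)$ and $x^{w(\lambda)-1}$ divides $\xi(\lambda)$ for every $\lambda$, then $\xi \in \wt{N}_m$.
\end{lemma}
\begin{proof}
Each $GL_2$-equivariant group is the space of invariants in the $T$-equivariant group under the exchange of $u$ and $v$. Conversely the $T$-equivariant group is obtained by extending scalars from $R$ to $\Q[x,y]$. So we may work with $T$.

Scaling contracts $X_m$ into any neighborhood of $Y_m$, so $H^*_T(X_m) = H^*_T(Y_m)$. Since $X_m$ is smooth, cohomology with supports in $Y_m$ is the equivariant homology $H^T_*(Y_m)$. By the paving these are dual free $\Q[x,y]$-modules, and the second has generators in polynomial degrees $2m-2-(m-\ell(\mu))$. This gives the Hilbert series. The injectivity follows from the localization theorem, which also identifies the pairing with
\[ \langle \xi, \eta \rangle = \sum_{|\lambda| = m} \frac{\xi(\lambda)\eta(\lambda)}{e(\lambda)}. \]
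By duality, the last claim amounts to showing that $\langle \xi,\eta\rangle$ is a polynomial for every $\eta \in H^*_T(X_m)$. Its poles can only lie along tangent weights.

There is one weight proportional to $x$ for each column, and one of these was deleted. Thus $x$ divides $e(\lambda)$ exactly $w(\lambda)-1$ times, and there is no pole along $x=0$. Since $\xi(\lambda')(x,y) = \xi(\lambda)(y,x)$, there is none along $y=0$ either. Any other weight $\chi$ has coefficients of opposite signs. The identity component of $\ker \chi$ therefore contracts $\A^2$ to the origin, and its fixed locus $F \subset X_m$ lies in $Y_m$. So $F$ is compact, and $\langle \xi, \eta\rangle$ is the integral over $F$ of $\xi\eta$ divided by the Euler class of the normal bundle. No normal weight is proportional to $\chi$, so there is no pole along $\chi = 0$.
\end{proof}

Call a quotient stack \emph{cellular} if the cycle map from its Chow groups to its Borel--Moore homology is bijective. In particular its odd homology vanishes. The localization sequences show that a stack is cellular if a closed substack and its complement are. The property is unaffected by passing to the total space of an affine bundle. By taking invariants, it descends along torsors for finite groups, and from a maximal torus to a product of general linear groups.

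\begin{lemma}\label{strata}
Let $m \geq 2$.
\begin{enumerate}
\item The map $[Y^2_m/GL_2] \to \calL^2_m$ is an affine bundle.
\item $\calL^1_m$ and $Y^1_m$ are smooth of codimension $m-1$. Evaluation on the row identifies $H^*(\calL^1_m) \to H^*_{GL_2}(Y^1_m)$ with $\Q[x] \subset \Q[x,y]$, and the Euler class of the normal bundle with $m!\,(-x)^{m-1}$.
\end{enumerate}
Moreover, every finite product of the stacks $\calL_m$, $m \geq 1$, is cellular.
\end{lemma}
\begin{proof}
Over $\calL^2_m$ the trace-zero subbundle $\fm$ of the universal algebra is fiberwise the maximal ideal. The base is reduced and $\fm^2$ has constant corank $2$ in $\fm$, so $\fm^2$ is a subbundle. A pair of elements of $\fm$ generates the algebra exactly when it gives a basis of $\fm/\fm^2$. Such a pair, up to $GL_2$, is a splitting of $\fm \to \fm/\fm^2$. This proves (1).

The stack $\calL^1_m$ is the classifying stack of $\aut(\C[u]/u^m)$, a semidirect product of $\G_m$ with a unipotent group. The tangent direction makes $Y^1_m$ an equivariant bundle of affine spaces of dimension $m-2$ over $\PP^1$. Its normal weights at the row are $-2x, \ldots, -mx$. This proves (2).

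Finally, $\calL_1$ is a point. Any product is therefore stratified by pieces which, up to affine bundles, are products of copies of $B\G_m$ and of the $[Y^2_m/GL_2]$. These are cellular because the $Y^2_m$ have $T$-stable pavings.
\end{proof}

\begin{proposition}\label{local}
Pullback identifies $N_m$ with the space of $\xi \in \wt{N}_m$ whose value on the row lies in $\Q[x]$. The Hilbert series $\nu_m(q)$ of $N_m$ is given by $\nu_1 = 1$ and
\[ \nu_m(q) = \wt{\nu}_m(q) - \frac{q^m}{(1-q)^2} \qquad (m \geq 2). \]
In particular $\nu_m(q) = q^{m-1} + \text{higher terms}$.
\end{proposition}
\begin{proof}
For $m=1$ the map is $\Q \subset R$, and $R \cap \Q[x] = \Q$. For $m \geq 2$ all the groups involved are even, so there is a diagram with exact rows
\[
\begin{array}{ccccccccc}
0 & \to & H^*_{\calL^2_m}(\calP_m) & \to & N_m & \to & x^{m-1}\Q[x] & \to & 0 \\
 & & \downarrow & & \downarrow & & \downarrow & & \\
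0 & \to & H^*_{[Y^2_m/GL_2]}([X_m/GL_2]) & \to & \wt{N}_m & \to & x^{m-1}\Q[x,y] & \to & 0.
\end{array}
\]
By Lemma \ref{strata}(2) and the Thom isomorphism, the surjections are evaluation on the row. By Lemma \ref{strata}(1) the left vertical map is an isomorphism. The proposition follows.
\end{proof}

\section{The stack of planar covers}

In this section we assemble $H^*(\calP_n)$ from the spaces $N_m$. We obtain its Betti numbers (Corollary \ref{betti}) and a supply of classes that are additive under disjoint union (Lemma \ref{additive}).

Write $\calP = \coprod_{n \geq 1} \calP_n$, $\calL = \coprod_m \calL_m$ and $N = \bigoplus_m N_m$. Cohomology of these unions means the direct sum over components. We call the degree of the cover the \emph{weight}, to distinguish it from the cohomological degree. Let $s_k: \calP^k \to \calP$ be disjoint union. It is representable and \'etale, because idempotents lift uniquely over nilpotent thickenings. Let $\calU_k \subset \calP$ be the open substack of covers with at least $k$ points in every geometric fiber. Let $F_k \subset H^*(\calP)$ consist of the classes that vanish on $\calU_{k+1}$.

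\begin{proposition}\label{filtration}
Each $\calP_n$ is cellular. The map $s_k^*$ sends $F_k$ into $N^{\otimes k} \subset H^*(\calP)^{\otimes k}$ and induces an isomorphism
\[ F_k/F_{k-1} \cong (N^{\otimes k})^{\Sigma_k}. \]
\end{proposition}
\begin{proof}
Let $\calS_k = \calU_k - \calU_{k+1}$. The image of $s_k$ lies in $\calU_k$, and $s_k^{-1}\calS_k = \calL^k$. A geometric fiber of $\calL^k \to \calS_k$ is the set of orderings of $k$ points, so this map is a torsor for the symmetric group $\Sigma_k$. By Lemma \ref{strata}, each component of $\calS_k$ is cellular. Hence so is each component of $\calU_k$, and the sequences
\[ 0 \to H^*_{\calS_k}(\calU_k) \to H^*(\calU_k) \to H^*(\calU_{k+1}) \to 0 \]
are exact. Therefore $F_k/F_{k-1} = H^*_{\calS_k}(\calU_k)$. Since $s_k$ is \'etale, $s_k^*$ identifies this group with the $\Sigma_k$-invariants in $H^*_{\calL^k}(\calP^k) = N^{\otimes k}$.
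\end{proof}

\begin{corollary}\label{betti}
\begin{enumerate}
\item A class in $H^*(\calP_n)$ is determined by its values.
\item The cycle map $CH^*(\calP_n) \to H^*(\calP_n)$ is an isomorphism.
\item Write $\nu_m(q) = \sum_d \nu_{m,d}q^d$, and let $\calP_0$ be a point. Then
\[ \sum_{n, d \geq 0} \dim H^{2d}(\calP_n)\, t^n q^d = \prod_{m \geq 1} \prod_{d \geq 0} (1-t^mq^d)^{-\nu_{m,d}}. \]
\end{enumerate}
\end{corollary}
\begin{proof}
A class in $F_k - F_{k-1}$ has nonzero image in $N^{\otimes k}$. By Lemma \ref{support} and Proposition \ref{local}, it has a nonzero value on some $k$-tuple of diagrams. The other two statements are immediate from Proposition \ref{filtration}.
\end{proof}

\begin{example}
For $n=3$ the formula gives
\[ 1 + \nu_2 + \nu_3 = 1 + \frac{q}{1-q} + \frac{q^2}{1-q} + \frac{q^4}{(1-q)(1-q^2)} = \frac{1}{(1-q)(1-q^2)}. \]
This agrees with the description of $\calP_3$ as the space of binary cubic forms modulo $GL_2$.
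\end{example}

Disjoint union makes $B = \bigoplus_{n \geq 0} H_*(\calP_n)$ a commutative ring. Choose graded subspaces $V_m \subset H_*(\calP_m)$ that pair perfectly with the $N_m$, and let $V = \bigoplus_m V_m$. Thus $V_1$ is spanned by the class $\tau$ of the point $\calP_1$.

\begin{lemma}\label{free}
The map $\sym\, V \to B$ is an isomorphism.
\end{lemma}
\begin{proof}
A product of $j$ elements of $V$ comes from $\calU_j$, so it pairs to zero with $F_k$ when $j > k$. By Proposition \ref{filtration}, $\sym^k V$ pairs perfectly with $F_k/F_{k-1}$. In each positive weight and each degree, the pairing of $\sym\, V$ with $H^*(\calP)$ is therefore block triangular with invertible diagonal blocks.
\end{proof}

\begin{definition}
An \emph{additive class} of degree $2d$ is a sequence $\kappa_n \in H^{2d}(\calP_n)$ such that $\kappa(Z \sqcup Z') = \kappa(Z) + \kappa(Z')$ on every $\calP_a \times \calP_b$. Its \emph{function} is the diagram function $\lambda \mapsto \kappa_{|\lambda|}(\lambda)$.
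\end{definition}

An additive class with function $f$ has values $\sum_i f(\lambda_i)(x_i,y_i)$, so it is determined by $f$.

\begin{lemma}\label{additive}
\begin{enumerate}
\item For each homogeneous $\xi \in N_m$ there is an additive class with $\kappa_m = \xi$ and $\kappa_n = 0$ for $n < m$.
\item Let $K$ be the span of the additive classes of positive degree. The ring of stable classes is $\sym\, K$. The map $\sym\, K \to H^*(\calP_n)$ is surjective, and it is bijective in degree $2d$ if and only if $2d \leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varepsilon: B \to \Q$ be the ring map given by pairing with $1$. An additive class of degree $2d$ is a functional $\delta$ on the degree $2d$ part of $B$ with $\delta(ab) = \delta(a)\varepsilon(b) + \varepsilon(a)\delta(b)$. By Lemma \ref{free}, it can be prescribed arbitrarily on the degree $2d$ part of $V$. For (1), take $\delta$ to be $\xi$ on $V_m$ and zero on the other $V_j$. Then $\delta$ vanishes in weights below $m$. In weight $m$ it agrees with $\xi$, since both vanish on products of two or more elements of $V$.

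The ring of stable classes is the graded dual of $B_\infty = B/(\tau-1)$. This is a connected graded Hopf algebra, commutative and cocommutative, with coproduct induced by the diagonal. It is the polynomial ring on $\bigoplus_{m \geq 2} V_m$. It has finite dimension in each degree, because $V_m$ starts in degree $2(m-1)$. By the Milnor--Moore theorem \cite{MM}, its dual is the polynomial ring on its primitive elements. These are the additive classes of positive degree.

By Lemma \ref{free}, $H_*(\calP_n)$ embeds in $B_\infty$ as the span of the monomials of weight at most $n$. Since $m \leq 2(m-1)$ for $m \geq 2$, a monomial of degree $2d$ has weight at most $2d$. Equality holds for the $d$th power of the lowest element of $V_2$. Dualizing proves (2).
\end{proof}

\section{Characteristic classes of planar covers}

It remains to decide which diagram functions belong to additive classes. In this section we find a congruence that they all satisfy (Lemma \ref{congruence}), and count dimensions to see that there are no further conditions.

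\begin{lemma}[\cite{AB}]\label{AB}
Suppose that a smooth stack has a finite stratification by smooth substacks, and that the Euler class of the normal bundle of each stratum is not a zero divisor. Then a class that vanishes on every stratum is zero.
\end{lemma}
\begin{proof}
Choose a closed stratum. By induction the class vanishes on the complement, so it is the Gysin image of some $\eta$. Its restriction to the stratum is $\eta$ times the Euler class. Hence $\eta = 0$.
\end{proof}

\begin{lemma}\label{congruence}
If $f$ is the function of an additive class $\kappa$ and $\lambda \neq \emptyset$, then $x^{w(\lambda)-1}$ divides $\Delta f(\lambda)$.
\end{lemma}
\begin{proof}
Let $h_1, \ldots, h_w$ be the column lengths of $\lambda$. We construct a family in which the columns move apart.

Let $\calD$ be the stack whose $S$-points consist of a spectral cover $D \to S$ of degree $w$, a line bundle $\calJ$ on $D$, and sections $\sigma_1, \ldots, \sigma_w$ such that every local function $g$ on $D$ has characteristic polynomial $\prod_i (t - \sigma_i^*g)$. Locally on $S$ we can trivialize $\calJ$ and write
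\[ \calO_D = \calO_S[u]\Big/\prod_i (u-a_i), \qquad a_i = \sigma_i^* u. \]
The choices of $u$ and of the trivialization form an open subset of a vector bundle, so $\A^w \to \calD$ is a smooth surjection.

Stratify $\calD$ by the set partition of $\{1,\ldots,w\}$ that records which sections coincide. Each stratum is the classifying stack of a connected solvable group, so its cohomology is a polynomial ring. A block of size $b \geq 2$ contributes $b-1$ normal directions, the differences of its $a_i$. Scaling $u$ on that block acts on them with nonzero weight. So the Euler classes are nonzero, and Lemma \ref{AB} applies to every open union of strata.

For $I \subset \{1,\ldots,w\}$ let $D_I \subset D$ be cut out by the product of the ideals of the $\sigma_i$, $i \in I$. Locally its equation is $\prod_{i \in I}(u-a_i)$, so it is flat over $S$. Put $I(j) = \{i \in I : h_i > j\}$ and
\[ Z_I = \spec \bigoplus_{j \geq 0} \calJ^{\otimes j}|_{D_{I(j)}}. \]
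The sum is a quotient algebra of $\sym\,\calJ$, because $I(j)$ decreases with $j$. Thus $Z_I$ is a planar cover of $\calD$. Consider
\[ \theta = \sum_I (-1)^{w - \#I} \kappa(Z_I) \in H^*(\calD). \]
Over a stratum with blocks $E_1, \ldots, E_k$ we have $Z_I = \coprod_l Z_{I \cap E_l}$. There $\theta$ restricts to
\[ \sum_{l=1}^k \sum_I (-1)^{w-\#I} \kappa(Z_{I \cap E_l}). \]
If $k \geq 2$ then each inner sum is zero, as one sees by adding or removing a fixed index outside $E_l$. By Lemma \ref{AB}, $\theta$ vanishes on the complement of the stratum with one block.

Let $T$ act on the family over $\A^w$ so that $u$ and the $a_i$ have weight $x$, and a generator of $\calJ$ has weight $y$. The fiber of $Z_I$ at the origin is $\spec A_{\lambda_I}$. So $\theta$ pulls back to $\Delta f(\lambda) \in H^*_T(\A^w) = \Q[x,y]$. We have shown that it vanishes off the line $a_1 = \dots = a_w$. The complement of that line has equivariant cohomology $\Q[x,y]/(x^{w-1})$.
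\end{proof}

\begin{proposition}\label{characterize}
A diagram function $f$ lies in $\wt{\LL}$ if and only if both of the following hold.
\begin{enumerate}
\item For each $m \geq 1$, the tuple $(f(\lambda))_{|\lambda|=m}$ comes from $H^*_{GL_2}(X_m)$.
\item For each $\lambda \neq \emptyset$, $x^{w(\lambda)-1}$ divides $\Delta f(\lambda)$.
\end{enumerate}
If such a function vanishes on all diagrams of size less than $m$, then its values in size $m$ form an element of $\wt{N}_m$.
\end{proposition}
\begin{proof}
Let $E$ be the space of functions satisfying (1) and (2). The function $p_j/xy$ gives the values of $j!\,\mathrm{ch}_j$ of the tautological bundle on $X_m$. Elements of $\wt{\LL}$ are polynomials in these with coefficients in $R = H^*(BGL_2)$. Together with Lemma \ref{difference}, this shows $\wt{\LL} \subset E$.

Let $E_m \subset E$ consist of the functions that vanish in sizes less than $m$. If $f \in E_m$ and $|\lambda| = m$ then $\Delta f(\lambda) = f(\lambda)$. So Lemma \ref{support} gives an embedding $E_m/E_{m+1} \subset \wt{N}_m$, which is the last claim. In a given degree $\wt{N}_m$ vanishes for large $m$, and $\bigcap_m E_m = 0$. Hence the Hilbert series of $E$ is at most $\sum_m \wt{\nu}_m(q)$, coefficient by coefficient. By Lemma \ref{independent} this is the Hilbert series of $\wt{\LL}$.
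\end{proof}

\begin{proposition}\label{functions}
The homogeneous elements of $\LL$ are exactly the functions of additive classes.
\end{proposition}
\begin{proof}
The function of an additive class satisfies condition (1) above by pullback to $[X_m/GL_2]$, and condition (2) by Lemma \ref{congruence}. It satisfies the row condition because the second factor of $T$ acts trivially on the algebra of a row. So it lies in $\LL$.

Conversely, let $f \in \LL$ have degree $d$ and vanish in sizes less than $m$. By Propositions \ref{characterize} and \ref{local}, its values in size $m$ form an element of $N_m$. Subtract the function of the additive class that Lemma \ref{additive}(1) attaches to this element. By the first paragraph the difference is again in $\LL$, and it vanishes in sizes less than $m+1$. Begin with $m=1$ and repeat. For $m > d+1$ the space $N_m$ is zero in degree $2d$, so after $d+1$ steps the remainder vanishes identically.
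\end{proof}

Combining Corollary \ref{betti}(1), Lemma \ref{additive}(2) and Proposition \ref{functions}, we obtain

\begin{theorem}\label{main}
A class in $H^*(\calP_n,\Q)$ is determined by its values. For each $f \in \LL$ there is a class $\kappa_f$ whose values are $\sum_i f(\lambda_i)(x_i,y_i)$. The ring map $\sym\,\LL_{>0} \to H^*(\calP_n,\Q)$ is surjective, and it is bijective in degree $2d$ if and only if $2d \leq n$.
\end{theorem}

By Corollary \ref{betti}(2) the $\kappa_f$ are algebraic. Any polynomial relation among their values holds in the rational Chow ring of every smooth variety carrying a planar cover of degree $n$.

\begin{example}
We have $\kappa_{p_j/xy} = j!\,\mathrm{ch}_j(\pi_*\calO_Z)$. The Hilbert series of $\LL$ is
\[ \sum_m \nu_m(q) = 1 + q + 2q^2 + 3q^3 + 6q^4 + 9q^5 + \cdots, \]
so Chern characters account for only one generator in each degree.
\end{example}

\section{Characteristic classes of singularity loci}

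In this section we express the classes of singularity loci through the $\kappa_f$, and give obstructions to deforming a planar cover to a spectral one.

Let $\eta_i \subset \calL_{m_i}$ be irreducible closed substacks, with $m_i \geq 2$, indexed by a finite set $I$. Consider the locus in $\calP_n$ of fibers that have one point of each type $\eta_i$ and are otherwise reduced. Let $[\eta_I]$ be the class of its closure, multiplied by the number of permutations of $I$ that preserve the types. For maps between manifolds, formulas of the following shape are due to Kazarian \cite{kazarian}; see also \cite{ohmoto}. Here the fibers need not be complete intersections.

\begin{proposition}\label{multi}
There are $f_J \in \LL$, one for each nonempty $J \subset I$ and independent of $n$, such that
\[ [\eta_I] = \sum_{I = J_1 \sqcup \dots \sqcup J_k} \kappa_{f_{J_1}} \cdots \kappa_{f_{J_k}}, \]
where the sum is over set partitions of $I$.
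\end{proposition}
\begin{proof}
Since $s_2$ is \'etale, pulling back along it commutes with closure and introduces no multiplicities. Hence $s_2^*[\eta_I] = \sum_{J \subset I} [\eta_J] \otimes [\eta_{I-J}]$, and likewise for every subset of $I$. Introduce variables $\epsilon_i$ with $\epsilon_i^2 = 0$, and put $\epsilon_J = \prod_{i \in J}\epsilon_i$. Then $\sum_J [\eta_J]\epsilon_J$ is multiplicative under disjoint union. The coefficients of its logarithm are therefore additive classes. By Proposition \ref{functions} the logarithm is $\sum_J \kappa_{f_J}\epsilon_J$ for some $f_J \in \LL$. Exponentiating gives the formula.
\end{proof}

\begin{example}\label{exTripleClass}
The class of the triple point locus, with $\eta = \calL_3$, is $\kappa_{f_{\mathrm{tr}}}$. Indeed, both functions have degree $2$, vanish in sizes less than $3$, and take the value $6x^2$ on the row of length $3$. By Proposition \ref{local} this determines them.
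\end{example}

\begin{example}\label{exNonGor}
Let $\eta$ be the point $\spec \C[u,v]/(u,v)^2$, the smallest fiber that is not Gorenstein. Its locus has class $\kappa_f$, where
\[ xy\,f = 4p_1^2 - 3p_0p_2 + (x+y)p_0p_1 - \tfrac12 p_0^2(p_0 - xy). \]
To see this, one checks that $f$ vanishes on all rows and on the $2 \times 2$ square. Its value on the hook of size $3$ is $xy(2x-y)(2y-x)$, the product of the tangent weights there. The function of $[\eta]$ has the same properties, since rectangles are complete intersections. So the difference vanishes in sizes less than $4$. In size $4$ it is a multiple of the class of $Y^2_4 \cong \PP^2$. That class is nonzero on the square, so the multiple is zero. In size $5$ the difference is then a multiple of the class of $Y_5$, which is nonzero on the row. Larger sizes contribute nothing in this degree.
\end{example}

\begin{corollary}
Let $C$ be a connected variety and let $Z \to S \times C$ be a planar cover whose restriction over some point of $C$ is spectral. If $f \in \LL$ vanishes on rows, then $\kappa_f(Z_c) = 0$ in $H^*(S)$ for every $c \in C$.
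\end{corollary}
\begin{proof}
The class $\kappa_f(Z_c)$ does not depend on $c$, so it is enough to show that $\kappa_f$ vanishes on $\calM_n$. This stack is stratified by finite quotients of products of $\calL_1$ and the $\calL^1_m$. By Lemma \ref{strata}(2), $\kappa_f$ vanishes on each stratum and Lemma \ref{AB} applies.
\end{proof}

\section{Characteristic classes of Higgs bundles}

Let $\calH_n$ be the stack of planar covers $Z \to S$ of degree $n$ with a line bundle on $Z$. By direct image, this is the stack of rank $n$ bundles $E$ with a subbundle of commutative algebras in $\mathcal{E}nd\,E$, locally generated by two elements, over which $E$ is invertible. These are the analogues, for a Higgs field with two components, of the abstract regular $GL_n$-Higgs bundles of \cite{DG}. In this section we adapt the argument to $\calH_n$.

Values of classes on $\calH_n$ have additional variables $z_1, \ldots, z_k$, which come from scaling the line bundle on each $\spec A_{\lambda_i}$. Grade $\LL[z] = \LL \otimes \Q[z]$ by total degree.

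\begin{theorem}
A class in $H^*(\calH_n,\Q)$ is determined by its values. For each $f \in \LL[z]$ there is a class whose values are $\sum_i f(\lambda_i)(x_i,y_i,z_i)$. The ring map $\sym\,(\LL[z]_{>0}) \to H^*(\calH_n,\Q)$ is surjective, and it is bijective in degrees at most $n$.
\end{theorem}
\begin{proof}
The stack $\calH_m$ is the classifying stack over $\calP_m$ of the smooth group of units of the universal algebra. So it is smooth, and disjoint union is again \'etale. Pulling line bundles back from the base gives a smooth surjection $\calP_m \times B\G_m \to \calH_m$. Over $\calL_m$ its fibers are the affine spaces $1 + \fm$. Hence the cohomology of $\calH_m$ with supports in the local covers is $N_m[z]$. This group is even and is detected by values, and those are the properties that the cohomological arguments of section 4 use. Thus Corollary \ref{betti}(1) and Lemmas \ref{free} and \ref{additive} hold with $N_m[z]$ in place of $N_m$. The space $V_1$ now has elements of positive degree as well, but their weight is still at most their degree.

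Let $f = \sum_j f_j z^j$ be the function of an additive class. In the proof of Lemma \ref{congruence}, add a second line bundle on $D$ to the data classified by $\calD$, and pull it back to each $Z_I$. The stabilizers remain connected and solvable, and the normal bundles are unchanged. So $x^{w(\lambda)-1}$ divides $\Delta f(\lambda)$. Also, the values of $f$ in size $m$ come from $H^*_{GL_2}(X_m)[z]$, and those on rows do not involve $y$. By Proposition \ref{characterize} each $f_j$ lies in $\LL$. Conversely, let $f \in \LL[z]$ vanish in sizes less than $m$. Its values in size $m$ lie in $N_m[z]$, so the subtraction in the proof of Proposition \ref{functions} shows that it is the function of an additive class.
\end{proof}

\section{Embedding dimension three}

Let $\calF_n$ be the stack of degree $n$ covers of embedding dimension at most $3$. It is singular for $n \geq 4$. It is connected, since the Hilbert scheme of points of $\A^3$ is connected \cite{fogarty} and surjects onto it. In this section we show that a third coordinate allows two diagrams to trade boxes, and that only Chern classes are compatible with this.

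\begin{lemma}\label{valuation}
If $\kappa_f$ extends to an additive class on the $\calF_n$, then for all diagrams $\lambda$ and $\mu$,
\[ f(\lambda) + f(\mu) = f(\lambda \cup \mu) + f(\lambda \cap \mu). \]
\end{lemma}
\begin{proof}
Write $1_\lambda$ for the indicator function of $\lambda$. Consider the ideal
\[ J = \bigoplus_{(a,b) \in \N^2} u^av^b\, r^{1_\lambda(a,b)}(r-t)^{1_\mu(a,b)}\, \C[r,t] \subset \C[u,v,r,t]. \]
The quotient is free of rank $|\lambda| + |\mu|$ over $\C[t]$. It defines a cover of the $t$-line of embedding dimension at most $3$, which is $T$-equivariant if $r$ and $t$ are given weight $0$. So a class on $\calF_{|\lambda|+|\mu|}$ has the same value in $H^*(BT)$ on every fiber. The fiber at $t=1$ is $\spec (A_\lambda \times A_\mu)$. The fiber at $t=0$ depends only on $1_\lambda + 1_\mu$, which is also $1_{\lambda \cup \mu} + 1_{\lambda \cap \mu}$.
\end{proof}

\begin{example}
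Let $\lambda$ and $\mu$ be the two diagrams of size $2$. For $f = f_{\mathrm{tr}}$ the left side is $0$ and the right side is $3xy$, by Example \ref{exTriple}. The proof then shows that the triple point class does not extend from $\calP_4$ to any class on $\calF_4$.
\end{example}

\begin{lemma}\label{linear}
If $f \in \LL$ satisfies the identity of Lemma \ref{valuation}, then it is a $\Q$-linear combination of the $p_j/xy$.
\end{lemma}
\begin{proof}
Write $xy\,f = G(p_0, \ldots, p_{K-1})$. On diagrams with $2K$ columns, $f$ is a polynomial in the column lengths $h_1, \ldots, h_{2K}$. Take a diagram with distinct column lengths, and let $\lambda$ and $\mu$ be obtained from it by adding a box to column $i$ and to column $k \neq i$ respectively. The identity says that the mixed second difference of $f$ in $h_i$ and $h_k$ vanishes there. Such diagrams are Zariski dense, so no monomial of $f$ contains both $h_i$ and $h_k$. Differentiating,
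\[ \sum_{j,l} \frac{\partial^2 G}{\partial p_j \partial p_l}\; p'_{j,i}(h_i)\, p'_{l,k}(h_k) = 0 \qquad (i \neq k). \]
Let $i$ range over $1,\ldots,K$ and $k$ over $K+1, \ldots, 2K$. By Lemma \ref{independent}(1) the Hessian of $G$ vanishes at $(p_j(h))_j$, and these polynomials are algebraically independent. Hence $G = \sum_j g_j p_j$ with $g_j \in R$.

On a row of length $m$ we now have $f = \sum_j g_j x^j \sum_{a<m} a^j$. The inner sums are polynomials in $m$ of distinct degrees. The row condition therefore gives $g_j \in R \cap \Q[x] = \Q$.
\end{proof}

\begin{theorem}\label{three}
A stable class of planar covers extends to a stable class of covers of embedding dimension at most $3$ if and only if it is a polynomial in the Chern classes of $\pi_*\calO_Z$.
\end{theorem}
\begin{proof}
Chern classes are defined and stable for all covers. For the converse, let $B'_\infty = \varinjlim_n H_*(\calF_n)$. Like $B_\infty$, it is a connected graded Hopf algebra that is commutative and cocommutative in the graded sense. By \cite{MM}, both are free on their primitive elements, which we call $Q$ and $Q'$. The map $B_\infty \to B'_\infty$ is induced by a linear map $Q \to Q'$. Let $\overline{Q}$ be its image.

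A stable class that extends is a functional on $B_\infty$ that factors through $\sym\,\overline{Q}$. So it is a polynomial in homogeneous linear functionals on $\overline{Q}$. Any such functional extends to $Q'$, and then to $B'_\infty$ by making it vanish on products of elements of positive degree. The extension is an additive class on the $\calF_n$. By Lemmas \ref{valuation} and \ref{linear}, its restriction to planar covers is a multiple of a component of $\mathrm{ch}(\pi_*\calO_Z)$.
\end{proof}

\end{document}
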